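# The Minimal Distortion of State Communication over Gelfand-Pinsker Channels Is Uncomputable

Claude

*Autonomous unpublished manuscript*

**Abstract.** In state communication, an encoder knows the i.i.d. state sequence of a memoryless channel in advance, and the receiver estimates that sequence. The minimal distortion is known for the quadratic Gaussian model and for causal encoders, but the non-causal discrete problem has remained open. We show that it has no computable solution. No algorithm approximates the minimal distortion to a prescribed accuracy, or within any constant factor, even for uniform states, rational transition probabilities and $\{0,1\}$-valued distortion measures. In particular, hybrid coding over any fixed number of letters does not characterize it. The finite-alphabet vector Witsenhausen problem is uncomputable as well. As in the wiretap and Gelfand-Pinsker analogy, the state can be viewed as the observation of an eavesdropper. We design a channel whose good codes must connect the channel uses into a graph with prescribed cycles. Whether such graphs exist is undecidable, by the recent resolution of the Aldous-Lyons conjecture.

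## I. Introduction

A Gelfand-Pinsker channel (GPC) is a memoryless channel $q_{Y|S,X}$ whose i.i.d. states are known non-causally to the encoder [1]. Sutivong, Chiang, Cover and Kim [2] asked how well the receiver can estimate the states, and answered this for the quadratic Gaussian model. For finite alphabets, the standard hybrid scheme conveys a codeword $\mathbf U$ and then estimates letter by letter. On channels of positive capacity it attains the distortion

$$\min\Big\{\mathbb E\,d\big(S,\hat s(U,Y)\big)\ :\ I(U;Y)-I(U;S)\ge 0\Big\},\tag{1}$$

where the minimum is over $q_{U,X|S}$ and the function $\hat s$. With causal state information, a single-letter solution exists [3]. It is natural to ask whether (1), or some other formula, solves the non-causal problem.

### A. The Result and its Implications

We prove that no computable formula does. Good codes can be found by exhaustive search, so the obstruction lies on the converse side: no effective procedure can certify all true lower bounds on the distortion. The model has one encoder, one decoder, finite alphabets and no memory.

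Our problem can be viewed through the analogy of Goldfeld and Permuter [4]. A wiretap code is *stealthy* if the eavesdropper's observation looks i.i.d. They noticed that the conditional law of such a code's input, given that observation, is an encoder for a GPC whose state is the observation. They used this to carry known converses over to wiretap models. We use it to restate state communication as a wiretap problem.

The construction has three ingredients:

1. A two-letter wiretap code, called a *link*, conveys one secret symbol. Each of its letters can be estimated from the output of the other, up to one coordinate selected by the channel noise.
2. Rare outages force every good code to behave like a collection of links. The code therefore defines a graph on the channel uses.
3. Small additional state components, called *names*, can be estimated as required only if prescribed walks in this graph are closed.

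Bowen, Chapman, Lubotzky and Vidick [5], [6], building on $\mathsf{MIP}^*=\mathsf{RE}$ [7], showed that constraints of this kind encode the halting problem. Their theorem is the only deep result that we use.

### B. Estimation and Undecidability in Information Theory

State communication is solved when performance is measured by list size [8], and variants with feedback are treated in [9]. It is closely related to the large-block version of Witsenhausen's control problem [10], [11], and to empirical coordination over a noisy channel [12], [13]. In the non-causal setting these are solved only in special cases. The one-shot discrete Witsenhausen problem is NP-hard [14], but it is decidable.

Undecidability is known for channels with memory [15] and for network coding [16]. It is also known for a restricted entanglement-assisted zero-error capacity [17]. For classical memoryless channels, Huang, Liu and Liu [18] recently showed that two-letter coding improves on Marton's broadcast region. A result of that kind refutes one formula, whereas ours excludes every computable one. We are not aware of an earlier uncomputability result for a classical memoryless point-to-point coding problem.

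### C. Organization

Section II collects preliminaries and Section III defines the problems. Section IV describes the analogy and the construction. The results are stated in Section V and proved in Section VI. Section VII concludes.

## II. Notations and Preliminaries

Logarithms are binary, $[n]=\{1,\dots,n\}$, and boldface denotes sequences. For a possibly random index set $T$, the symbol $X_T$ stands for $T$ together with $(X_i)_{i\in T}$. A set is recursively enumerable (r.e.) if some algorithm lists its members.

**Lemma 1 (Entropy Inequalities).**

(a) Let $T$ be independent of $(\mathbf X,U)$ and contain each index with probability at most $q$. Then $H(\mathbf X|X_{T^c},U)\le qH(\mathbf X|U)$.

(b) Let $U$ be a function of $W$ and also a function of $W'$, and let $W,W'$ be functions of $(X,U)$. Then
$$H(X|W)+H(X|W')\le H(X|U)+H(X|W,W').$$

*Proof.* The left side of (a) is at most $\sum_i\mathbb P(i\in T)H(X_i|X_1,\dots,X_{i-1},U)$. Part (b) is a rearrangement of $H(W,W'|U)\le H(W|U)+H(W'|U)$. ∎

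Let $D$ be a function of independent finite random variables $J_1,\dots,J_n$, and let $v$ be the unit vector indexed by $D$. Take the orthogonal (Efron-Stein) decomposition $v=\sum_Tv_T$ [19, Ch. 8]. The *weights* of $D$ are $w_k=\sum_{|T|=k}\mathbb E\|v_T\|^2$, and they sum to one.

If all the $J_j$ are resampled, $D$ keeps its value with probability $w_0$. If each is resampled independently with probability $1/2$, it keeps its value with probability $\sum_k2^{-k}w_k$. The next lemma is a large-alphabet relative of the Friedgut-Kalai-Naor theorem [20]. It is proved in Section VI-A.

**Lemma 2 (Dictators).** There are an index $j$ and a function $\pi$ such that $\mathbb P\big(D\ne\pi(J_j)\big)\le54(1-w_1)$.

Let $\mathcal K$ be a finite subset of the free group on a finite set $\Gamma$, and let $\mathcal A$ be a family of subsets of $\mathcal K$. In a right action of this group on a finite nonempty set, call a point $\omega$ *accepted* if $\{g\in\mathcal K:\omega g=\omega\}\in\mathcal A$.

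**Theorem 1 (Subgroup Tests [5], [6]).** An algorithm maps each Turing machine to a triple $(\Gamma,\mathcal K,\mathcal A)$ with the following properties.

1. If the machine halts, then some finite action has all its points accepted.
2. Otherwise, there is $\epsilon_1>0$ such that in every finite action at least an $\epsilon_1$ fraction of the points is not accepted.

This is the composition of [6, Theorem 1.1] with the reduction from tailored games to subgroup tests in [5]. Our $\mathcal A$ consists of the patterns that pass every challenge of positive probability.

## III. Problem Setup

### A. State Communication

An *instance* consists of finite alphabets, a state distribution $q_S$, a channel $q_{Y|S,X}$ and a distortion measure $d(s,\hat s)\ge0$. All entries are rational.

**Definition 1 (Minimal Distortion).** A code of length $n$ consists of a possibly stochastic encoder from $\mathcal S^n$ to $\mathcal X^n$ and an estimator from $\mathcal Y^n$ to $\hat{\mathcal S}^n$. Its distortion is $\frac1n\sum_i\mathbb E\,d(S_i,\hat S_i)$, where $\mathbf S\sim q_S^n$. The minimal distortion $\Delta$ is the infimum over all $n$ and all codes.

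Distortion is linear in the encoder, so deterministic encoders suffice. As an intermediate step we use *extended instances*, whose distortion $d(s,y,\hat s)$ may also depend on the output. The next lemma, proved in Section VI-D, removes this dependence.

**Lemma 3 (Removing the Output).** From an extended instance with uniform states and $\{0,1\}$-valued distortion, and an integer $k\ge1$, one can compute an instance with the same two properties whose minimal distortion $\Delta_k$ satisfies
$$\Delta-\frac{1+\log|\mathcal Y|}{k}\le\Delta_k\le\Delta .$$
Its output contains the original output.

### B. The Vector Witsenhausen Problem

A first controller observes $\mathbf S\sim q_S^n$ and chooses $\mathbf U$. A second controller observes $\mathbf U$ through a memoryless channel $q_{Y|U}$, which has no state, and chooses $\hat{\mathbf U}$. The cost is
$$\frac1n\sum_i\mathbb E\big[c_1(S_i,U_i)+c_2(U_i,\hat U_i)\big].$$
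Alphabets are finite and all entries are rational. We write $\Delta_{\mathsf W}$ for the infimum of the cost over all $n$ and all strategies.

## IV. The Wiretap Analogy and the Construction

### A. State Communication as a Wiretap Problem

Given an extended instance, consider the wiretap channel whose sender chooses the pair $(S,X)$. The receiver observes $Y\sim q_{Y|S,X}$ and the eavesdropper observes $S$. A code is a joint law $P_{\mathbf S,\mathbf X}$ together with an estimator. A sequence of codes is stealthy if $\|P_{\mathbf S}-q_S^n\|_{\mathsf{TV}}\to0$.

**Proposition 1 (Analogy with Distortion).** The infimum of the limiting distortions of stealthy sequences equals $\Delta$.

*Proof.* As in [4, Proposition 2], use $P_{\mathbf X|\mathbf S}$ as the GPC encoder and keep the estimator. The two joint laws are at distance $\|P_{\mathbf S}-q_S^n\|_{\mathsf{TV}}$, so their distortions differ by a vanishing amount. Conversely, every GPC code induces a perfectly stealthy law. ∎

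### B. Base Case: A Single Link

Let $\mathbb G=\{0,1\}^\Lambda$ with bitwise addition. For a vector $a$ over $\mathbb G$, let $\Sigma a$ be the sum of its coordinates. Let $ue_j$ be the vector with $u$ in coordinate $j$ and zeros elsewhere.

Consider states $a\in\mathbb G^M$, $b\in\mathbb G^2$ and inputs $\alpha\in\mathbb G^M$, $\beta\in\mathbb G^2$. Two different channel uses carry the pairs $(a,\beta)$ and $(b,\alpha)$, and output respectively
$$\big(I,\ \beta+(\Sigma a)e_I\big)\qquad\text{and}\qquad\big(J,\ \alpha+(\Sigma b)e_J\big).$$
Here $I\in\mathbb Z_2$ and $J\in\mathbb Z_M$ are uniform.

To send $\mu\in\mathbb G$, the wiretap sender draws $(a,b,\alpha,\beta)$ uniformly subject to
$$\alpha=a,\qquad\beta=b+\mu e_0.\tag{2}$$
The eavesdropper's observation $(a,b)$ is uniform and independent of $\mu$. The receiver obtains $\mu$ by adding all coordinates of both output vectors. The second output reveals $a$ outside coordinate $J$. Given $\mu$, the first output reveals $b$ outside coordinate $I$.

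Below, we make $\mu$ a part of the state that must be reconstructed.

### C. Extension to Walk Systems

**Definition 2 (Walk System).** A walk system has a finite set $\mathcal T$ of at least two *types*, a set $\mathcal P$ of $P$ *ports*, and *tests* $r\in[R]$. Test $r$ consists of a length $k_r\ge2$, a partial *level* function $\ell_r:\mathcal T\to\{0,\dots,k_r-1\}$, and ports $p_{r,0},\dots,p_{r,k_r-1}$.

A *configuration* on the *sites* $[n]$ consists of types $t_i\in\mathcal T$ and maps $\sigma_p:[n]\to[n]$ without fixed points. If site $i$ has level $l=\ell_r(t_i)$, put $f_r(i)=\sigma_{p_{r,l}}(i)$.

- A site $i$ of level $0$ *passes* test $r$ if, for some $m\ge1$, the sites $f_r(i),\dots,f_r^m(i)$ have defined and strictly decreasing levels, and $f_r^m(i)=i$. Otherwise it *fails*.
- The *defect* is the number of failing pairs $(i,r)$ divided by $n$.
- The configuration is *perfect* if every $\sigma_p$ is a permutation and, on the sites that have a level in test $r$, the map $f_r$ lowers the level by one modulo $k_r$ and $f_r^{k_r}$ is the identity.

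**Proposition 2 (Hardness of Walk Systems).** An algorithm maps each Turing machine to a walk system. If the machine halts, the system has a perfect configuration. Otherwise, all its configurations have defect at least some $\epsilon_0>0$.

The proof is in Section VI-B. We now build an extended instance from a walk system, a rational $\delta\in(0,1)$ and an integer $h\ge2$. Set
$$\kappa=h^2,\qquad M=h^3,\qquad\Lambda=h^4,\qquad\rho=h^{-8}.$$

**Wires.** A wire is a pair $(r,l)$ with $0\le l<k_r$. Number the wires $\nu=1,\dots,K$ in lexicographic order. Wire $\nu=(r,l)$ has *source level* $l$, *target level* $l^+=l+1\bmod k_r$, and port $p_\nu=p_{r,l^+}$. Let $\delta_\nu=\delta4^{-\nu}$, and let $\mathcal C_\nu$ consist of the first $\lfloor\delta_\nu M\rfloor$ elements of $\mathbb Z_M$.

**State.** The state is uniform. It contains $a_p\in\mathbb G^M$, $b_p\in\mathbb G^2$ and $\mu_p\in\mathbb G$ for each port, and a *name* $N_r\in\{0,1\}^\kappa$ for each test.

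**Input.** The input contains a type $t$, vectors $\alpha_p\in\mathbb G^M$ and $\beta_p\in\mathbb G^2$ for each port, and $N'_r\in\{0,1\}^\kappa$ for each test.

**Output.** The channel draws a uniform *pattern* $\theta=(I_p,J_p)_p\in(\mathbb Z_2\times\mathbb Z_M)^{\mathcal P}$ and forms two objects.

- The *header* contains $t$, the sums $\Sigma\beta_p+\Sigma a_p$ and $\Sigma\alpha_p+\Sigma b_p$ for each port, and $N'_r$ for each test with $\ell_r(t)\ge1$.
- The *body* contains $\theta$ and the vectors $\beta_p+(\Sigma a_p)e_{I_p}$ and $\alpha_p+(\Sigma b_p)e_{J_p}$ for each port. It also *exposes* $N_r$ for each wire $\nu=(r,l)$ with $\ell_r(t)=l$ and $J_{p_\nu}\in\mathcal C_\nu$.

Independently, with probability $\rho$, an *outage* occurs and the output is the header alone. Otherwise the output is the header and the body.

**Distortion.** A *direction* is an element $(D_p,\tilde D_p)_p$ of $(\mathbb Z_M\times\mathbb Z_2)^{\mathcal P}$. At type $t$ it *demands* the following parts of the state:

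- for each port: $\mu_p$, all coordinates of $a_p$ except $D_p$, and the coordinate of $b_p$ other than $\tilde D_p$;
- the name $N_r$, for each wire $\nu=(r,l)$ with $\ell_r(t)=l^+$ and $D_{p_\nu}\in\mathcal C_\nu$.

Let $\hat{\mathcal S}=\mathcal S$. An estimate is *valid* if, for some direction, it is correct on all demanded parts. The distortion is $1$ if an outage occurs and the estimate is invalid, and $0$ otherwise.

## V. Uncomputability Results

**Theorem 2 (Distortion Gap).** Consider the extended instance of Section IV-C.

1. If the walk system has a perfect configuration, then $\Delta\le2P\rho^2$ for all $\delta$ and $h$.
2. If every configuration has defect at least $\epsilon_0$, and $(6K+1)\delta<\epsilon_0/4$, then $\Delta\ge h\rho^2$ for all sufficiently large $h$.

Theorem 2 is proved in Section VI-C. It gives our main result.

**Theorem 3 (Uncomputability).** The set of pairs consisting of an instance and a rational $\tau$ with $\Delta>\tau$ is not r.e. No algorithm approximates $\Delta$ to a prescribed additive accuracy, and none approximates it within a constant factor. All three statements hold for instances with uniform states and $\{0,1\}$-valued distortion.

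*Proof.* Given a Turing machine, apply Proposition 2, the construction and Lemma 3. This yields a computable family of instances indexed by $(\delta,h,k)$. If the machine halts, every member has $\Delta\le2P\rho^2$. Otherwise, for every constant $c$, some member has $\Delta>2cP\rho^2$.

An enumeration or an algorithm as in the statement would let us search the family for a certificate that $\Delta>2P\rho^2$. The search would end exactly when the machine does not halt. But the set of non-halting machines is not r.e. ∎

**Corollary 1 (No Computable Formula).** No algorithm maps each instance to a finite set $\mathcal Z$ and computable continuous functions $\phi,\psi_1,\dots,\psi_m$ of a distribution $Q$ on $\mathcal Z$ such that
$$\Delta=\min\{\phi(Q):\psi_1(Q)\ge0,\dots,\psi_m(Q)\ge0\}.$$
In particular, for every $k$, the $k$-letter version of (1) differs from $\Delta$ on some instance.

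*Proof.* The minimum exceeds $\tau$ if and only if the computable real $\max_Q\min\{\tau-\phi(Q),\psi_1(Q),\dots,\psi_m(Q)\}$ is negative. This condition is r.e., contradicting Theorem 3. The $k$-letter version of (1) has the stated form, by the usual Carathéodory bound on the alphabet of $U$. ∎

**Corollary 2 (Vector Witsenhausen Problem).** No algorithm approximates $\Delta_{\mathsf W}$ to a prescribed additive accuracy.

Corollary 2 is proved in Section VI-E.

**Remark 1 (Rate-Distortion Trade-off).** In [2] and [3] the encoder also sends an independent message. The least distortion in the closure of that trade-off region is $\Delta$, so Theorem 3 already applies to the region's zero-rate end.

## VI. Proofs

### A. Proof of Lemma 2

Put $\epsilon=1-w_1$, so that $w_0\le\epsilon$. Let $u_j=\mathbb E\|v_{\{j\}}\|^2$ and $u(T)=\sum_{j\in T}u_j$. Fix $T$ and define
$$f=\mathbb E[v|J_T],\qquad g=\mathbb E[v|J_{T^c}],\qquad\xi=\langle f,v\rangle,\qquad\zeta=\langle g,v\rangle .$$
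Then $\xi,\zeta\in[0,1]$, $\mathbb E\xi\ge u(T)$ and $\mathbb E\zeta\ge u(T^c)$. Independence gives $\mathbb E\xi\zeta\le\mathbb E\langle f,g\rangle=w_0\le\epsilon$. Hence $\mathbb E(1-\xi)(1-\zeta)\le2\epsilon$. Since $\xi(1-\xi)\le\xi\zeta+(1-\xi)(1-\zeta)$, we get $\mathbb E\xi(1-\xi)\le3\epsilon$.

Given $J_T$, the variable $\xi$ equals $f^*=\max_df_d$ with probability at least $f^*$, and it never exceeds $f^*$. Therefore
$$\mathrm{Var}(\xi|J_T)\le(f^*)^2(1-f^*)\le\mathbb E[\xi(1-\xi)|J_T].$$
With $\bar\xi=\mathbb E[\xi|J_T]$, it follows that
$$\mathbb E\bar\xi(1-\xi)=\mathbb E\xi(1-\xi)+\mathbb E\,\mathrm{Var}(\xi|J_T)\le6\epsilon .$$
The same holds for $\bar\zeta=\mathbb E[\zeta|J_{T^c}]$, which is independent of $\bar\xi$. Thus
$$u(T)u(T^c)\le\mathbb E\bar\xi\bar\zeta\le\mathbb E\big[\xi\zeta+\bar\xi(1-\xi)+\bar\zeta(1-\zeta)\big]\le13\epsilon .$$

Averaging over a uniformly random $T$ gives $w_1^2-\sum_ju_j^2\le52\epsilon$. So $\max_ju_j\ge\sum_ju_j^2\ge1-54\epsilon$. Finally, the best guess of $D$ from $J_j$ is correct with probability at least $\mathbb E\|\mathbb E[v|J_j]\|^2\ge u_j$. ∎

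### B. Proof of Proposition 2

Take $(\Gamma,\mathcal K,\mathcal A)$ from Theorem 1. A *letter* is an element of $\Gamma\cup\Gamma^{-1}\cup\{e\}$. Choose $L\ge3$ such that the set $\mathcal F$ of products of $L$ letters contains $\mathcal K$.

A type is a pair $(z,c)$, where $z\in\mathbb Z_L$ is its *layer* and $c:\mathcal F\to[|\mathcal F|]$ satisfies $\{g\in\mathcal K:c(g)=c(e)\}\in\mathcal A$. There are two ports, $u^+$ and $u^-$, for each letter $u$. The tests are of two kinds.

- **Step tests** have length $2$. There is one for each letter $u$, layer $z$ and function $\varphi:\{g\in\mathcal F:ug\in\mathcal F\}\to[|\mathcal F|]$. Level $0$ consists of the types $(z,c)$ with $c(ug)=\varphi(g)$ on the domain of $\varphi$, and uses port $u^+$. Level $1$ consists of the types $(z-1,c)$ with $c(g)=\varphi(g)$ on that domain, and uses port $u^-$.
- **Cycle tests** have length $L$. There is one for each string $u_1,\dots,u_L$ of letters. For $0\le j<L$, level $-j\bmod L$ consists of the types $(-j,c)$ with $c\big((u_1\cdots u_j)^{-1}\big)=c(u_{j+1}\cdots u_L)$, and uses port $u_{j+1}^+$.

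If there are no types, the direct part below shows that the machine does not halt. In that case we output a fixed system with one test in which all types have level $0$. Its defect is always $1$.

*1) Direct:* Let $\Omega$ carry an action in which every point is accepted. Join $\omega$ to $\omega g$ whenever $g\in\mathcal F$ and $\omega g\ne\omega$. This graph has degree less than $|\mathcal F|$, so it has a proper coloring $\chi:\Omega\to[|\mathcal F|]$.

Use the sites $\Omega\times\mathbb Z_L$, and give $(\omega,z)$ the type $(z,g\mapsto\chi(\omega g))$. Let $\sigma_{u^+}(\omega,z)=(\omega u,z-1)$, and let $\sigma_{u^-}$ be its inverse. For $g\in\mathcal F$, we have $\chi(\omega g)=\chi(\omega)$ exactly when $\omega g=\omega$. Hence the types are legal. Moreover, the sites with a level in a cycle test are exactly those on closed walks that start in layer $0$ and follow its string. In each step test, $f_r$ exchanges the two levels and is an involution. So the configuration is perfect.

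*2) Converse:* Suppose the machine does not halt, and take a configuration of defect $\epsilon$. Implied constants depend only on the system.

For each letter $u$, every site has level $0$ in one step test for $u$. If site $i$, of type $(z,c)$, passes this test, then $\sigma_{u^-}\sigma_{u^+}(i)=i$, and $\sigma_{u^+}(i)$ has a type $(z-1,c')$ with
$$c'(g)=c(ug)\quad\text{whenever }g,ug\in\mathcal F.\tag{3}$$
In particular, $\sigma_{u^+}$ is injective on the sites that fail no test.

Call a site *clean* if no site reachable from it in at most $L$ steps along the maps $\sigma_{u^+}$ fails a test. Consider the first failing site along each string. By injectivity, only $O(\epsilon n)$ sites are not clean. Likewise, the sizes of the layers differ by $O(\epsilon n)$.

Add $O(\epsilon n)$ dummy sites so that the layers have equal size. For $j\in[L]$, choose a bijection $\pi_{u,j}$ from layer $1-j$ to layer $-j$ that agrees with $\sigma_{u^+}$ on the sites that fail no test. Identify the layers so that $\pi_{e,j}$ is the identity for $j<L$. We compose from left to right, and write $\approx$ for agreement outside $O(\epsilon n)$ points.

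Let $i$ be a clean site of type $(0,c)$. We claim that the walk from $i$ along $u_1,\dots,u_L$ returns to $i$ if and only if $c(u_1\cdots u_L)=c(e)$. The forward implication follows by iterating (3). For the reverse, $i$ has level $0$ in the cycle test and passes it. Each step lowers the layer by one, so the passing walk follows the whole string.

Applying the claim to the string $e,\dots,e$ gives $\pi_{e,L}\approx\mathrm{id}$. Applying it to a string with $u$ in position $j$, $u^{-1}$ in position $j'\ne j$, and $e$ elsewhere gives $\pi_{u,j}\approx\pi_{u^{-1},j'}^{-1}$. Since $L\ge3$, it follows that $\pi_{u,j}\approx\pi_{u,1}$ for all $j$, and that $\pi_{u^{-1},1}\approx\pi_{u,1}^{-1}$.

Let each $u\in\Gamma$ act on layer $0$ by $\pi_{u,1}$. For all but $O(\epsilon n)$ points, the point is clean and this action agrees with the walks along all strings of length $L$. By the claim, these points are accepted. Layer $0$ has at least $n/L$ points, so $\epsilon_1\le O(\epsilon)$. ∎

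### C. Proof of Theorem 2

*1) Direct:* Identify the channel uses with the sites of a perfect configuration, and send its types. For each $i$ and $p$, with $j=\sigma_p(i)$, impose the link equations (2):
$$\alpha_{j,p}=a_{i,p},\qquad\beta_{i,p}=b_{j,p}+\mu_{i,p}e_0 .$$
Also impose $N'_{i,r}=N_{i,r}+N_{f_r(i),r}$ if $\ell_r(t_i)\ge1$, and $N'_{i,r}=0$ otherwise. Each state sequence extends to exactly one solution. The uniform law on the solutions is therefore perfectly stealthy, and Proposition 1 applies.

The headers reveal every $\mu_{i,p}$. They also reveal all differences between the names on each cycle of $f_r$.

Suppose that none of the sites $\sigma_p^{\pm1}(i)$ is in outage. Consider the direction
$$D_p=J_{\sigma_p(i),p},\qquad\tilde D_p=I_{\sigma_p^{-1}(i),p}.$$
As in Section IV-B, the receiver knows the demanded coordinates of $a_{i,p}$ and $b_{i,p}$. If wire $\nu=(r,l)$ demands $N_{i,r}$, then $j=f_r(i)$ has level $l$ and $J_{j,p_\nu}\in\mathcal C_\nu$. So $N_{j,r}$ is exposed, which gives $N_{i,r}$.

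Distortion thus occurs only if $i$ and one of at most $2P$ other sites are both in outage. Hence $\Delta\le2P\rho^2$.

*2) Converse:* Suppose that $\Delta<h\rho^2$ for arbitrarily large $h$. For each such $h$, fix a deterministic code with distortion below $h\rho^2$. By repeating the code we may assume $n\ge2$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $h\to\infty$, with the system and $\delta$ fixed. They are uniform in $n$ and in the code.

Let $\mathbf A$, $\mathbf B$, $\mathbf N$ and $\boldsymbol\alpha$ collect all the $a_{i,p}$, $b_{i,p}$, $N_{i,r}$ and $\alpha_{i,p}$. Let $\Theta=(\mathbf I,\mathbf J)$ be the patterns and $\mathcal E$ the set of outages. We write $\bar{\mathbb P}$ and $\bar{\mathbb E}$ for probability and expectation that also average over a uniform pair $(i,p)$.

**Hints and copies.** Consider the estimate of $S_i$ that the code produces when site $i$ is put in outage. It does not depend on $\Theta_i$. The expected number of sites at which this estimate is invalid is less than $nh\rho$.

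If the estimate is valid, the *hint* at $i$ is the first direction that witnesses this. Otherwise the hint is a fixed direction together with all of $S_i$. Denote the direction in the hint by $(D_{i,p},\tilde D_{i,p})_p$. It is a function of $\mathbf S$, $\mathcal E$ and the patterns at the sites other than $i$.

Let $\mathbf V=\mathbf V(\Theta)$ consist of $\mathcal E$, all hints, and the headers and bodies of all sites, including those in outage. Then $\mathbf V$ determines all the parts of $\mathbf S$ demanded by the hinted directions. In particular:

- given $\mathbf V$, the symbol $\Sigma a_{i,p}$ determines $a_{i,p}$ and $\beta_{i,p}$;
- given $\mathbf V$, the symbol $\Sigma b_{i,p}$ determines $b_{i,p}$ and $\alpha_{i,p}$, and so does coordinate $J_{i,p}$ of $\alpha_{i,p}$.

A *copy* is a random $\Theta'$ that is uniform and independent of $(\mathbf S,\mathcal E)$. It may depend on $\Theta$. Primes denote quantities computed from $\Theta'$ with the same $(\mathbf S,\mathcal E)$.

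Since $\log|\mathcal S|=O(h^7)$ and $h\rho=h^{-7}$, a copy and its hints have entropy $O(n\log h)$. So do the types, and any random set of sites or of pairs $(i,r)$. We call such data *cheap*. To bound a conditional entropy, we will describe a recovery procedure that uses a bounded number of cheap items, and count the expected number of further bits supplied to it.

**The eavesdropper's advantage.** The eavesdropper's observation is uniform, so
$$H(\mathbf S)=nP(M+3)\Lambda+nR\kappa .$$
Let $n_+$ be the expected number of pairs $(i,r)$ with $\ell_r(t_i)\ge1$. The sums in a header are functions of the body, and at most $\delta n$ names are exposed on average. Hence
$$H(\mathbf V)\le nP(M+2)\Lambda+n_+\kappa+\delta n\kappa+O(n\log h),$$
and so
$$H(\mathbf S|\mathbf V)\ge nP\Lambda+(nR-n_+)\kappa-\delta n\kappa-O(n\log h).\tag{4}$$

The encoder is deterministic, so
$$H(\boldsymbol\alpha|\mathbf A)\le H(\mathbf S|\mathbf A)=O(n\Lambda).\tag{5}$$
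Each coordinate of $\boldsymbol\alpha$ appears unchanged in $\mathbf V$, except with probability $1/M$. Lemma 1(a) therefore gives
$$H(\mathbf B|\mathbf A,\mathbf V)\le H(\boldsymbol\alpha|\mathbf A,\mathbf V)=O(n\Lambda/M)=O(nh).\tag{6}$$

Put $\mathbf W=(\mathbf V,\mathbf N)$ and $\mathbf F=(\mathbf V,\mathbf A,\mathbf B)$. Recall that $\mathbf V$ determines every $\mu_{i,p}$. From (4), (6) and $H(\mathbf N)=o(n\Lambda)$ we obtain
$$H(\mathbf A|\mathbf W)\ge nP\Lambda\,(1-o(1)).\tag{7}$$
From (4), (6) and $H(\mathbf A|\mathbf V)\le nP\Lambda$ we obtain
$$H(\mathbf N|\mathbf F)\ge(nR-n_+)\kappa-\delta n\kappa-o(n\kappa).\tag{8}$$
We use (7) to extract a configuration from the code, and (8) to bound its defect.

**Extracting a configuration.** Let $\mathbf G=(\mathbf S,\mathcal E,\mathbf I)$ and $J_j=(J_{j,p})_p$. Given $\mathbf G$, each $D_{i,p}$ is a function of the independent uniform variables $(J_j)_{j\ne i}$.

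**Lemma 4.** There are sites $\sigma_p(i)\ne i$, functions $\pi_{i,p}$ and numbers $\epsilon_{i,p}\ge0$, all determined by $\mathbf G$, such that $\bar{\mathbb E}\epsilon_{i,p}=o(1)$ and
$$\mathbb P\big(D_{i,p}\ne\pi_{i,p}(J_{\sigma_p(i)})\,\big|\,\mathbf G\big)\le\epsilon_{i,p},\tag{9}$$
$$\mathbb P\big(\pi_{i,p}(J_{\sigma_p(i)})\in\mathcal C\,\big|\,\mathbf G\big)\ge|\mathcal C|/M-\epsilon_{i,p}\quad\text{for all }\mathcal C\subseteq\mathbb Z_M.\tag{10}$$

*Proof.* We write $D$ for $D_{i,p}$, and $w_k$ for its weights given $\mathbf G$. We repeatedly use the fact that $\mathbf V$ and $\mathbf V'$ together determine $a_{i,p}$ whenever $D\ne D'$.

*Step 1: $D$ is insensitive to flipping $\mathbf I$.* Let $T$ be an independent, uniformly random set of sites. Obtain $\Theta'$ by flipping every $I_{j,p}$ with $j\in T$.

Given $\mathbf W$, supply $\Sigma a_{j,p}$ for all $j\in T$ and all $p$. All bodies under $\Theta'$ can now be computed, and cheap data then give $\mathbf V'$. It remains to supply $\Sigma a_{i,p}$ where $i\notin T$ and $D=D'$. Hence
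$$H(\mathbf A|\mathbf W)\le nP\Lambda\big(1-\bar{\mathbb P}(i\notin T,\,D\ne D')+o(1)\big).$$
The events $i\notin T$ and $D\ne D'$ are independent, because $D$ does not depend on $\Theta_i$. By (7), $\bar{\mathbb P}(D\ne D')=o(1)$. Flipping next on $T^c$ is a step with the same law. Writing $\bar{\mathbf I}$ for $\mathbf I$ with all entries flipped, we conclude that
$$\bar{\mathbb P}\big(D(\mathbf I,\mathbf J)\ne D(\bar{\mathbf I},\mathbf J)\big)=o(1).\tag{11}$$

*Step 2: $D$ is unpredictable.* Let $\Theta'=(\bar{\mathbf I},\mathbf J')$, where $\mathbf J'$ is independent and uniform. Let $\mathbf C$ be the cheap data consisting of $\mathcal E$, both patterns and both sets of hints.

Let $\mathbf U$ consist of $\mathbf C$, $\mathbf N$ and, for each $(i,p)$, the following three items, where we omit the subscripts: the symbol $\mu$; the coordinates of $a$ outside $\{D,D'\}$; and the coset of $(b,\alpha)$ modulo the subgroup
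$$\big\{(ue_{\tilde D}+u'e_{\tilde D'},\ ue_J+u'e_{J'}):u,u'\in\mathbb G\big\}.$$
The variable $\mathbf W$ determines $(b,\alpha)$ modulo $\{(ue_{\tilde D},ue_J):u\in\mathbb G\}$. So $\mathbf U$ is a function of $(\mathbf W,\mathbf C)$, and likewise of $(\mathbf W',\mathbf C)$. Lemma 1(b) and (7) give
$$2nP\Lambda\,(1-o(1))\le H(\mathbf S|\mathbf U)+H(\mathbf S|\mathbf W,\mathbf W').$$

The vectors $\beta+(\Sigma a)e_0$ and $\beta+(\Sigma a)e_1$ determine $\Sigma a$. So $(\mathbf W,\mathbf W')$ determines $\mathbf A$, and the last term is $O(nh)$ by (6).

Next, $\mathbf U$ determines each $\alpha$ outside $\{J,J'\}$. By (5) and Lemma 1(a), $H(\boldsymbol\alpha|\mathbf A,\mathbf U)=O(nh)$. If $J\ne J'$, then $\alpha$ and the coset determine $b$. Supplying $b$ where $J=J'$ costs $O(n\Lambda/M)$ bits on average. Therefore
$$H(\mathbf S|\mathbf U)\le H(\mathbf A|\mathbf U)+O(nh)\le nP\Lambda\big(2-\bar{\mathbb P}(D=D')\big)+O(nh).$$
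Thus $\bar{\mathbb P}(D=D')=o(1)$. Together with (11), this gives
$$\bar{\mathbb E}w_0=\bar{\mathbb P}\big(D(\mathbf I,\mathbf J)=D(\mathbf I,\mathbf J')\big)=o(1).\tag{12}$$

*Step 3: $D$ is close to a dictator.* Take $T$ as in Step 1, and now obtain $\Theta'$ by resampling $J_j$ for $j\in T$. Given $\mathbf W$, supply $\Sigma b_{j,p}$ for all $j\in T$ and all $p$. With cheap data this gives $\mathbf V'$. Then supply $\Sigma a_{i,p}$ where $D=D'$. Hence
$$H(\mathbf A|\mathbf W)\le nP\Lambda\big(\tfrac12+\bar{\mathbb P}(D=D')+o(1)\big).$$
By (7),
$$\tfrac12-o(1)\le\bar{\mathbb P}(D=D')=\bar{\mathbb E}\sum_k2^{-k}w_k\le\bar{\mathbb E}\big[w_0+\tfrac12-\tfrac14(1-w_1)\big].$$
By (12), $\bar{\mathbb E}(1-w_1)=o(1)$. For each value of $\mathbf G$, take $\sigma_p(i)$ and $\pi_{i,p}$ from Lemma 2.

*Step 4: $D$ is nearly uniform.* Given $(\mathbf B,\mathbf W)$, the procedure of Step 3 can be run with $T=[n]$ without supplying any $\Sigma b_{j,p}$. By (12), $H(\mathbf A|\mathbf B,\mathbf W)=o(n\Lambda)$. Let $\boldsymbol\alpha(\mathbf J)$ collect coordinate $J_{i,p}$ of each $\alpha_{i,p}$. By (7),
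$$H(\boldsymbol\alpha(\mathbf J)|\mathbf W)\ge H(\mathbf B|\mathbf W)\ge nP\Lambda\,(1-o(1)).\tag{13}$$

For $m\in\mathbb Z_M$, let $\Theta^m=(\mathbf I,\mathbf J+m)$, where $m$ is added to every entry of $\mathbf J$. Each $\Theta^m$ is a copy. Let $\mathcal D_{i,p}=\{D_{i,p}(\Theta^m):m\in\mathbb Z_M\}$. The collection $\mathcal D$ of these sets has entropy at most $nPM=o(n\Lambda)$.

Let $\mathbf U^*$ consist of $\Theta$, $\mathcal D$, and the coordinates of each $a_{i,p}$ outside $\mathcal D_{i,p}$. The pair $(\mathbf W(\Theta^m),\mathcal D)$ determines $\mathbf U^*$ and every $\boldsymbol\alpha(\mathbf J+m')$ with $m'\ne m$. The chain rule and (13) give
$$H(\boldsymbol\alpha|\mathbf U^*)\ge\sum_{m}H\big(\boldsymbol\alpha(\mathbf J+m)\,\big|\,\mathbf W(\Theta^m),\mathcal D\big)\ge MnP\Lambda\,(1-o(1)).$$
On the other hand, (5) gives $H(\boldsymbol\alpha|\mathbf U^*)\le nP\Lambda\,\bar{\mathbb E}|\mathcal D_{i,p}|+O(n\Lambda)$. Hence $\eta_{i,p}=\mathbb E\big[1-|\mathcal D_{i,p}|/M\,\big|\,\mathbf G\big]$ satisfies $\bar{\mathbb E}\eta_{i,p}=o(1)$. Averaging over $m$ gives
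$$\mathbb P(D\in\mathcal C|\mathbf G)\ge\frac1M\mathbb E\big[|\mathcal C\cap\mathcal D_{i,p}|\,\big|\,\mathbf G\big]\ge\frac{|\mathcal C|}M-\eta_{i,p}.$$
The lemma holds with $\epsilon_{i,p}=54(1-w_1)+\eta_{i,p}$. ∎

The types and the maps $\sigma_p$ form a configuration determined by $\mathbf G$. From now on, levels and the maps $f_r$ refer to this configuration.

**Propagating names.** The next lemma says that the name at a site can be recovered from names at the site to which it points.

**Lemma 5.** Fix a wire $\nu=(r,l)$ and a set of sites $T$ determined by $\mathbf G$. Define
$$\mathcal I=\{(j,r'):j\in T,\ \ell_{r'}(t_j)\text{ is defined, and }(r',\ell_{r'}(t_j))\le\nu\},$$
$$\mathcal I'=\{(i,r):\ell_r(t_i)=l^+,\ f_r(i)\in T\}.$$
Then $H(N_{\mathcal I'}|N_{\mathcal I},\mathbf F)\le3\delta n\kappa$ for all sufficiently large $h$, uniformly in $T$.

*Proof.* Let $\mathcal Q$ be the set of $J\in\mathbb Z_M^{\mathcal P}$ such that $J_{p_{\nu'}}\notin\mathcal C_{\nu'}$ for all $\nu'>\nu$. Its complement has probability at most $\sum_{\nu'>\nu}\delta_{\nu'}\le\delta_\nu/3$. Fix an integer $m$ with $(1-\delta_\nu/2)^m\le\delta$.

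Form $m$ copies as follows. Whenever $j\in T$ and $J_j\in\mathcal Q$, replace $J_j$ by a fresh uniform element of $\mathcal Q$. Leave all other patterns unchanged. These are copies because $T$ is determined by $\mathbf G$.

At a changed site, only the wires $\nu'\le\nu$ can expose names, and those names belong to $N_{\mathcal I}$. Also, $\mathbf F$ determines all the vectors $a,b,\alpha,\beta$. So $(N_{\mathcal I},\mathbf F)$ and cheap data determine $\mathbf V'$ for all $m$ copies.

Condition on $\mathbf G$, and take $(i,r)\in\mathcal I'$. Put $p=p_\nu$ and $j=\sigma_p(i)=f_r(i)\in T$. The name $N_{i,r}$ is recovered if $D'_{i,p}\in\mathcal C_\nu$ for some copy. Suppose that both $\epsilon_{i,p}$ and $1/M$ are at most $\delta_\nu/12$. Then (10) gives
$$\mathbb P\big(\pi_{i,p}(J_j)\in\mathcal C_\nu,\ J_j\in\mathcal Q\,\big|\,\mathbf G\big)\ge\delta_\nu/2 .$$
Recovery can now fail in only three ways:

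- $J_j\notin\mathcal Q$, which has probability at most $\delta$;
- $\pi_{i,p}$ maps all $m$ fresh values at $j$ outside $\mathcal C_\nu$, which has probability at most $\delta$;
- $D'_{i,p}\ne\pi_{i,p}(J'_j)$ for some copy, which has probability at most $m\epsilon_{i,p}$ by (9).

The expected number of sites with $\epsilon_{i,p}>\delta_\nu/12$ is $o(n)$. So on average at most $(2\delta+o(1))n$ names must be supplied. The cheap data cost $o(n\kappa)$. ∎

**Finalization.** Fix a test $r$. Let $\mathbf N_r$ denote its names and $\mathbf N_{<r}$ those of the earlier tests. Given a set $T_0$ of level-$0$ sites, define sets $T_1,\dots,T_{k_r}$ recursively. The set $T_{l+1}$ consists of the sites $i$ of level $l^+$ with
$$f_r(i)\in T_0\cup\dots\cup T_l\cup\{j:\ j\text{ has no level in }\{0,\dots,l\}\}.\tag{14}$$

Let $i$ have level $0$. Follow $f_r(i),f_r^2(i),\dots$ for as long as the levels are defined and strictly decreasing. If this breaks down before level $0$ is reached, then $i\in T_{k_r}$ for every choice of $T_0$. If it reaches a level-$0$ site $i'$, then $i\in T_{k_r}$ exactly when $i'\in T_0$. If $i$ fails the test, then $i'\ne i$.

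For a uniformly random $T_0$, each failing site therefore lies in $T_{k_r}\setminus T_0$ with probability at least $1/4$. So we can choose $T_0$, as a function of $\mathbf G$, such that $|T_{k_r}\setminus T_0|$ is at least a quarter of the number of sites that fail test $r$.

Given $(\mathbf N_{<r},\mathbf F)$, recover $\mathbf N_r$ in three stages.

1. Supply the names at the sites with no level, and at the level-$0$ sites outside $T_{k_r}\setminus T_0$. These include the names on $T_0$.
2. For $l=0,\dots,k_r-1$, apply Lemma 5 to the wire $(r,l)$, with $T$ the set in (14). This recovers the names on $T_1,\dots,T_{k_r}$. All level-$0$ names are now known.
3. For $l=0,\dots,k_r-2$, apply Lemma 5 with $T=[n]$. This recovers the remaining names.

Over all tests, Lemma 5 is applied at most $2K$ times. The defect is at least $\epsilon_0$ for every value of $\mathbf G$. Summing over $r$ with the chain rule gives
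$$H(\mathbf N|\mathbf F)\le(nR-n_+)\kappa-\frac{\epsilon_0}4n\kappa+6K\delta n\kappa+o(n\kappa).$$
Together with (8), this yields $\epsilon_0/4\le(6K+1)\delta+o(1)$, which contradicts the choice of $\delta$. ∎

### D. Proof of Lemma 3

Append to the state an independent uniform $k$-bit *password* $\omega_y$ for each $y\in\mathcal Y$. The new output is $(y,\omega_y)$, and an estimate is a triple $(\hat s,\hat y,\hat\omega)$. Its distortion is $d(s,\hat y,\hat s)$ if $\hat\omega=\omega_{\hat y}$, and $1$ otherwise. This depends only on the state and the estimate. Copying the output into the estimate shows that $\Delta_k\le\Delta$.

Now take a code for the new instance. Call position $i$ *forged* if $\hat Y_i\ne Y_i$ and the password for $\hat Y_i$ is guessed correctly. Let $\phi$ be the expected fraction of forged positions.

All passwords can be described by giving $\mathbf Y$, the set of forged positions, the revealed passwords, and then the passwords that are neither revealed nor forged. The forged ones are obtained by running the estimator. Hence
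$$nk|\mathcal Y|\le n\log|\mathcal Y|+n+nk(|\mathcal Y|-\phi),$$
so $\phi\le(1+\log|\mathcal Y|)/k$.

At a position that is not forged, the new distortion is at least $d(S_i,Y_i,\hat S_i)$. Fixing the best value of the password sequence gives a code for the original instance whose distortion is larger by at most $\phi$. ∎

### E. Proof of Corollary 2

Take an instance from the proof of Theorem 3. Its channel conveys at least one noiseless bit per use, through the type. For an integer $\lambda\ge4$, define a Witsenhausen problem with $U=(S',X)$, channel $q_{Y|S,X}(\cdot|S',X)$, and costs
$$c_1=\lambda\,\mathbb 1\{S'\ne S\},\qquad c_2=d(S',\hat U).$$
Choosing $\mathbf S'=\mathbf S$ shows that $\Delta_{\mathsf W}\le\Delta\le1$.

Conversely, take a strategy of cost $c\le2$. The expected fraction of positions with $S_i'\ne S_i$ is at most $2/\lambda$. The list of these positions, together with their letters $U_i$, has entropy at most $n\eta_\lambda$, where
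$$\eta_\lambda=H_{\mathsf b}(2/\lambda)+(2/\lambda)\log|\mathcal U|$$
and $H_{\mathsf b}$ is the binary entropy function.

Run the strategy on many blocks over the GPC, transmitting $\mathbf X$. Compress the lists and send them over additional channel uses, whose relative number can be made arbitrarily close to $\eta_\lambda$. The receiver resamples its outputs at the listed positions from $q_{Y|U}$ and then applies the second controller. Its randomness can be fixed without loss.

Since $d(S,\hat U)\le c_1+c_2$ and $d\le1$, we get $\Delta\le c+\eta_\lambda$. Thus $\Delta-\eta_\lambda\le\Delta_{\mathsf W}\le\Delta$. The bound $\eta_\lambda$ is computable and tends to zero. An algorithm for $\Delta_{\mathsf W}$ would therefore approximate $\Delta$ on these instances, which the proof of Theorem 3 excludes. ∎

## VII. Concluding Remarks and Future Work

We showed that non-causal state communication has no computable characterization over finite alphabets. Viewing the state as an eavesdropper's observation turns code design into the choice of a stealthy joint law. Stealth then fixes the eavesdropper's entropy, which forces the receiver to retain a definite amount of uncertainty. In our channel, the receiver can retain that uncertainty and still estimate well only if the channel uses are arranged as an approximate solution of a subgroup test.

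The theorem concerns algorithms that must handle all instances, and our alphabets are large. It does not decide the scalar Gaussian version of the vector Witsenhausen problem, or state communication over binary alphabets. It also leaves open whether a single rational instance can have a minimal distortion that is a non-computable real number.
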